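\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ks}{k^{\operatorname{sep}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\car}{\operatorname{char}}

\title{Which Curves Have Twists Violating the Hasse Principle?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/k$ be a finite separable extension of global fields, $C_{/k}$ a curve with points everywhere
locally, and $G$ a finite nilpotent group of automorphisms of $C$. Under mild rationality assumptions,
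we determine exactly when infinitely many twists of $C$ by $G$ have points everywhere locally over $k$
and no point over $K$. When they exist we construct them effectively, in every positive genus and every
characteristic. This gives the sharp form of a theorem of Clark on Atkin-Lehner twists of modular curves,
and removes the $abc$ conjecture from the known existence theorems for abelian covers of the line.
\end{abstract}

\maketitle

\section*{Notation}
\noindent
Throughout, $K/k$ is a finite separable extension of global fields, and $k_0$ stands for $\Q$ or $\F_p(t)$.
Finite extensions $L/k$ are taken inside a separable closure $\ks$, and $\g_L = \Gal(\ks/L)$. The letter $S$
denotes a finite nonempty set of places of $k$ containing the Archimedean ones. A place of $L$ is said to be
in $S$ if it lies above a place of $S$, and $\OO_{L,S}$ is the ring of $S$-integers of $L$. Density means
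Dirichlet density.

Curves are smooth, projective and geometrically integral. A curve $C_{/k}$ is \textbf{locally soluble} if
$C(k_v) \neq \varnothing$ for every place $v$. It is a \textbf{$K/k$-violation} if it is locally soluble and
$C(K) = \varnothing$. Such a curve violates the Hasse Principle (HP) over both $k$ and $K$.

A \textbf{$k$-group} is a finite group on which $\g_k$ acts continuously. A $k$-group of automorphisms of $C$
is a finite $\g_k$-stable subgroup $G \subset \Aut(C_{/\ks})$. For a cocycle $\xi: \g_k \to G$, the
\textbf{twist} $C^{\xi}$ is the $k$-form of $C$ on which $s \in \g_k$ acts by $P \mapsto \xi(s)(sP)$. The group
$G$, with the twisted action $h \mapsto \xi(s)s(h)\xi(s)^{-1}$, is a $k$-group of automorphisms of $C^{\xi}$.
The twist of $C^{\xi}$ by a cocycle $\eta$ for this action is $C^{\eta\xi}$.

A geometric point of $C$ is \textbf{special} if its stabilizer in $G$ is nontrivial. We write $G_0$ for the
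normal subgroup of $G$ generated by the stabilizers of all geometric points.

\section{Introduction}
\noindent
In 2009 Poonen \cite{Poonen} found an algorithm which, given a global field, returns a curve violating HP
over it. Clark then showed that modular curves will do. The Main Theorem of \cite{Clark09} says that, given
$K/k_0$, if $M$ and $N$ are large enough primes with $N \equiv -1 \pmod M$, then one can compute infinitely
many quadratic twists of $X(N,M)$ by the Atkin-Lehner involution $w_N$ which are $K/k_0$-violations. Here
$X(N,M)$ is the modular curve of level $\Gamma_0(N) \cap \Gamma_1(M)$.

Clark's tool is his Twist Anti-Hasse Principle (TAHP) \cite{Clark08}, \cite[Thm.~1]{Clark09}; see also
\cite{CS}, \cite{Ozman1}, \cite{Ozman2}. It applies to a curve $C$ with an involution $\iota$ such that
$(C/\iota)(K)$ is finite, and it is effective when this finite set can be determined. The auxiliary level $M$
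is there so that theorems of Merel and Poonen on torsion points can determine it. One is led to ask:
\begin{quote}
Which curves, and which groups of automorphisms, give rise to infinitely many twists violating HP? Can such
twists be computed?
\end{quote}
We answer both questions for nilpotent groups. No information about rational points on the quotient curve
is needed.

\begin{mainthm}
Let $C_{/k}$ be a locally soluble curve and $G$ a nilpotent $k$-group of automorphisms of $C$, all of whose
subgroups are $\g_k$-stable. If $\car(k)$ divides $\#G$, assume that the special points are defined over $\ks$.
Then $C^{\xi}$ is a $K/k$-violation for infinitely many $\xi \in H^1(k,G)$ if and only if
\begin{enumerate}
\item[(i)] $C$ has positive genus;
\item[(ii)] $G_0 \neq 1$; and
\item[(iii)] some locally soluble twist of $C$ by $G$ has no $K$-point fixed by $G_0$.
\end{enumerate}
In that case one can effectively compute infinitely many such twists, pairwise nonisomorphic over $k$.
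\end{mainthm}

\noindent
All subgroups of $G$ are $\g_k$-stable if $G$ consists of $k$-rational automorphisms, or is cyclic, or is a
product of groups $\mu_n$. The special points are always defined over $\ks$ if $\#G$ is invertible in $k$, since
fixed schemes are then smooth, and also if $C$ and $G$ come from a finite field. When $G = G_0$, for instance
when $C/G$ has genus zero, (iii) says simply that \emph{$G$ fixes no point of $C(K)$}. When $G_0$ is noncyclic
of order invertible in $k$, it fixes no point at all, and (iii) holds for every $K$.

Here are three consequences.

\smallskip\noindent
$\bullet$ The conclusion of Clark's theorem holds for $X(N,M)$ exactly when this curve has positive genus and
$w_N$ has no $K$-rational fixed point (Theorem \ref{MODULAR}). The case $M = 1$ is included. For $X_0(N)$ the
method of \cite[\S 3]{Clark09} is ineffective over number fields and does not apply over function fields.

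\smallskip\noindent
$\bullet$ With biquadratic twists the level need not grow with $K$: one of the genus one curves $X_0(14)$,
$X_0(15)$ serves for every global field (Theorem \ref{GENUSONE}). This is an effective, modular form of
\cite[Conj.~3]{Clark09}.

\smallskip\noindent
$\bullet$ Assuming $abc$, Clark and Watson \cite{CW} proved that a hyperelliptic curve over $\Q$ of genus at
least $3$ without rational branch points has infinitely many quadratic twists violating HP. Also under $abc$,
Watson \cite{Watson} treated superelliptic curves, and K\"onig and Legrand \cite{KL} treated abelian covers of
$\PP^1$ with at least $7$ branch points. Corollary \ref{ABELIAN} gives infinitely many violations
unconditionally, effectively and in every positive genus.

\smallskip
Quadratic twists have also been studied statistically: see \cite{NewPoints} for rational points on almost all
twists in genus at least two, and \cite{Smith}, \cite{BM} for Selmer groups and HP in genus one. Our method is
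different, and its only analytic input is the Chebotarev density theorem.

The idea is as follows. Let $G$ have prime order. At a prime where $\xi$ ramifies, a point of $C^{\xi}(K)$ must
reduce to a fixed point. We choose $\xi$ so that reciprocity forces the \emph{same} fixed point to occur at all
conjugates of one prime. That fixed point is then $K$-rational. The descent is of a classical kind
(cf.~\cite{BS}); in genus one it is akin to the computations of the Cassels-Tate pairing under twisting in
\cite{Morgan}, \cite{Kazalicki}. The difficulty is that Chebotarev's theorem does not control the residue
symbols between a prime and its own conjugates, the \emph{spins} of \cite{FIMR}. We make them cancel in pairs,
adapting a pigeonhole device from the proof of Shafarevich's theorem on solvable groups \cite[Ch.~IX]{NSW}.

Groups of prime order are treated in \S 2 and the Main Theorem is proved in \S 3. The applications are in \S 4
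and \S 5. In \S 6 we say what remains open, and show that the same criterion for arbitrary groups would settle
a well-known problem on Shafarevich-Tate groups.

\section{The Twist Anti-Hasse Principle in prime order}

\subsection{Statement and local points}

\begin{thm}
\label{TAHP}
Let $C_{/k}$ be a locally soluble curve of positive genus and $H$ a $k$-group of automorphisms of $C$ of prime
order $\ell$. Suppose that the set $W$ of geometric fixed points of $H$ is nonempty, lies in $C(\ks)$, and
contains no $K$-rational point. Then there are a finite set $R_0$ of places of $k$ and a set $\mathcal{P}$ of
places of positive density with the following property. For each $v \in \mathcal{P}$ there is a class
$\xi \in H^1(k,H)$, unramified outside $R_0 \cup \{v\}$, such that $C^{\xi}$ is a $K/k$-violation with bad
reduction at $v$. Infinitely many such pairs $(v,\xi)$ can be effectively computed, with distinct $v$.
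\end{thm}

\noindent
Let $M$ be a $k$-group and $L/k$ a finite Galois extension. We call $\xi \in H^1(k,M)$
\textbf{$(L,S)$-admissible} if it is trivial at the places of $S$ and is ramified only at places which split
completely in $L$. Enlarging $L$ or $S$ strengthens this condition. The following lemma is the local half of
Clark's argument.

\begin{lemma}
\label{LOCAL}
Let $C_{/k}$ be locally soluble, and let $M$ be a $k$-group of automorphisms of $C$ which fixes a point of $C(L)$.
If $S$ is large enough, then $C^{\xi}$ is locally soluble for every $(L,S)$-admissible $\xi \in H^1(k,M)$.
\end{lemma}

\begin{proof}
Let $g$ be the genus of $C$. Take $S$ so that $C$ has a smooth projective model over $\OO_{k,S}$ on which a
finite \'etale model of $M$ acts, and so that every residue field outside $S$ has more than $4g^2$ elements. For
$v \in S$ we have $C^{\xi} \cong C$ over $k_v$. If $v$ splits completely in $L$, the fixed point gives a
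$k_v$-point of $C^{\xi}$. At any other place $\xi$ is unramified, so $C^{\xi}$ has good reduction, and the Weil
bound and Hensel's Lemma give a $k_v$-point.
\end{proof}

\subsection{Auxiliary primes}
Let $L/k$ be a finite Galois extension, unramified outside $S$, with group $\Gamma$. Let $U = (U_w)$ be a family
of open subgroups of finite index $U_w \subset L_w^{\times}$, indexed by the places $w$ of $L$ in $S$. A
\textbf{$U$-prime} is an element $\pi \in L^{\times}$ which lies in every $U_w$ and generates a prime ideal of
$\OO_{L,S}$ above a place of $k$ that splits completely in $L$. We use the same letter for $\pi$ and for the
place it defines.

The group $L^{\times} \cdot (\prod_{w \in S} U_w \times \prod_{w \notin S} \OO_w^{\times})$ is open of finite
index in the id\`eles of $L$. Its class field $L_U$ is unramified outside $S$, and a prime ideal of $\OO_{L,S}$
has a generator lying in every $U_w$ exactly when it splits completely in $L_U$. The primes of $L$ above
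completely split places of $k$ have density one. So the primes generated by $U$-primes have positive density.

Let $H$ be an abelian $k$-group, written additively, on which $\g_L$ acts trivially. For
$\chi \in H^1(L,H) = \Hom(\g_L,H)$ and $\alpha \in L^{\times}$, let $\langle \chi,\alpha \rangle_w \in H$ be the
value of $\chi$ on the local Artin symbol of $\alpha$ at $w$. It vanishes if $\chi$ is unramified and $\alpha$ is
a unit at $w$. The reciprocity law reads
\begin{equation}
\label{RECIP}
\sum_w \langle \chi,\alpha \rangle_w = 0.
\end{equation}

\begin{prop}
\label{KEY}
Let $H$ be a $k$-group of prime order $\ell$ on which $\g_L$ acts trivially. If $\ell \neq \car(k)$, assume that
$\mu_{\ell^2} \subset L$. Let $S$ be large enough in terms of $L$ and $H$, and let $U$ be any family as above with
$U_w \supset L_w^{\times \ell}$. Then there are a finite set $R_0$ of places of $k$ and elements
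$\alpha_{\sigma} \in L^{\times}$, for $\sigma \in \Gamma \setminus \{1\}$, with the following property. For every
prime $\pp \notin S$ of $L$ in a set of positive density, there is an $(L,S)$-admissible class $\xi \in H^1(k,H)$
such that:
\begin{enumerate}
\item[a)] $\xi$ is ramified exactly at $R_0$ and at the place below $\pp$;
\item[b)] $\alpha_{\sigma} \in U_w$ for $w \in S$, and $\alpha_{\sigma}$ is a unit outside $S \cup R_0$;
\item[c)] $\langle \xi,\alpha_{\sigma} \rangle_w \neq 0$ if and only if $w \in \{\pp,\sigma\pp\}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Case 1: $\ell \neq \car(k)$.} Let $S$ contain the places which divide $\ell$ or ramify in $L$. We may assume
that $U_w = L_w^{\times \ell}$, so that conjugates of $U$-primes are $U$-primes. Write $\mu_{\ell}$ additively. For
a $U$-prime $\rho$ and $a \in L^{\times}$ a unit at $\rho$, let $[a,\rho] \in \mu_{\ell}$ be the $\ell$th power
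residue symbol. It is zero exactly when $a$ is an $\ell$th power in $L_{\rho}$. For $U$-primes $\pi,\rho$ defining
different places, and $\gamma \in \Gamma$, we have
\begin{equation}
\label{SYM}
[\pi,\rho] = [\rho,\pi], \qquad [\gamma\pi,\gamma\rho] = \gamma[\pi,\rho].
\end{equation}
The first identity is Hilbert reciprocity, since $\pi$ is an $\ell$th power at the places in $S$. We also have:
\begin{enumerate}
\item[$(*)$] Given $U$-primes $\pi_1,\ldots,\pi_m$ defining different places, the symbols $[\pi_i,\rho]$ take any
prescribed values for a set of $U$-primes $\rho$ of positive density.
\end{enumerate}
Indeed, $L(\pi_i^{1/\ell})$ is totally ramified at $\pi_i$, where $L_U$ and the other fields $L(\pi_j^{1/\ell})$ are
unramified. So these extensions of $L$ are linearly disjoint, and $(*)$ follows from Chebotarev's theorem.

\smallskip
\emph{Step 1.} We find $U$-primes $\rho_{\sigma},\rho'_{\sigma}$, for $\sigma \neq 1$, above pairwise distinct
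places of $k$, such that the elements $\alpha_{\sigma} = \rho_{\sigma}/\rho'_{\sigma}$ satisfy
\begin{equation}
\label{UNLINKED}
[\gamma\alpha_{\sigma},\delta\rho_{\tau}] = [\gamma\alpha_{\sigma},\delta\rho'_{\tau}] = 0
\quad \text{for all } \gamma,\delta \in \Gamma \text{ with } (\gamma,\sigma) \neq (\delta,\tau).
\end{equation}
We choose the pairs one at a time. Let $\Pi$ be the set of all conjugates of the members of the pairs already
chosen. By $(*)$ we may pick $U$-primes $r_1,r_2,\ldots$ successively, each above a new place of $k$, such that
\[ [\varpi,r_j] = 0 \quad (\varpi \in \Pi), \qquad [\gamma r_i,r_j] = [\gamma r_i,r_i] \quad (i<j,\ \gamma \neq 1). \]
The vector $([\gamma r_i,r_i])_{\gamma \neq 1}$ takes finitely many values, so it is the same for two indices
$i<j$. Take $(\rho,\rho') = (r_i,r_j)$ as the next pair. For $\gamma \neq 1$ we have
$[\gamma\rho,\rho'] = [\gamma\rho,\rho] = [\gamma\rho',\rho']$, and by \eqref{SYM} also
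\[ [\gamma\rho',\rho] = \gamma[\gamma^{-1}\rho,\rho'] = \gamma[\gamma^{-1}\rho,\rho] = [\gamma\rho,\rho]. \]
So $\gamma(\rho/\rho')$ is an $\ell$th power at both $\rho$ and $\rho'$. By \eqref{SYM} this gives
\eqref{UNLINKED} for $\sigma = \tau$, and the conditions involving $\Pi$ give it for $\sigma \neq \tau$. Let $R_0$
be the set of places below the $\rho_{\sigma}$ and $\rho'_{\sigma}$. Then b) holds.

\smallskip
\emph{Step 2.} Let $\epsilon: \Gamma \to \F_{\ell}^{\times}$ give the action of $\Gamma$ on $\Hom(\mu_{\ell},H)$,
and fix a nonzero $\zeta \in \mu_{\ell}$. Choose a $U$-prime $\pi$ outside $R_0$ such that for all $\sigma \neq 1$
and all $\gamma$,
\begin{equation}
\label{LAST}
[\gamma\pi,\rho'_{\sigma}] = 0, \qquad
[\gamma\pi,\rho_{\sigma}] =
\begin{cases} \epsilon(\sigma)\zeta & \text{if } \gamma = 1, \\ -\zeta & \text{if } \gamma = \sigma, \\
0 & \text{otherwise.} \end{cases}
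\end{equation}
Since $[\gamma\pi,\rho] = \gamma[\gamma^{-1}\rho,\pi]$, such $\pi$ have positive density by $(*)$. Let $\pp$ be the
place defined by $\pi$. Identify $H$ with $\mu_{\ell}$ over $L$, and let $\xi \in H^1(k,H)$ be the corestriction of
the Kummer class of $\beta = \pi \prod_{\sigma} \alpha_{\sigma}$. The restriction of $\xi$ to $L$ is the Kummer
class of
\[ D = \prod_{\gamma \in \Gamma} (\gamma\beta)^{\epsilon(\gamma)} \in L^{\times}/L^{\times \ell}. \]
As $\beta$ is an $\ell$th power at all places in $S$, the class $\xi$ is trivial at $S$. Outside $S$ its
ramification can be read off from $D$. So $\xi$ is admissible and a) holds.

\smallskip
\emph{Step 3.} Put $\alpha = \alpha_{\sigma}$. Up to sign, $\langle \xi,\alpha \rangle_w$ is the Hilbert symbol
$(D,\alpha)_w$. It can be nonzero only at conjugates of $\pi$, the $\rho_{\tau}$ and the $\rho'_{\tau}$. At
$\delta\rho_{\tau}$ and $\delta\rho'_{\tau}$ with $(\delta,\tau) \neq (1,\sigma)$ it vanishes, because $\alpha$ is an
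$\ell$th power there by \eqref{UNLINKED}.

Let $w$ be $\rho_{\sigma}$ or $\rho'_{\sigma}$. By \eqref{LAST} we have
$\sum_{\gamma} \epsilon(\gamma)[\gamma\pi,w] = 0$. Together with \eqref{UNLINKED} this shows that $D/\alpha$ is an
$\ell$th power at $w$. Hence $(D,\alpha)_w = (\alpha,\alpha)_w = (-1,\alpha)_w = 0$, since
$-1 \in L^{\times \ell}$.

Finally, at $w = \gamma\pi$ the symbol is
$\pm\epsilon(\gamma)[\alpha,\gamma\pi] = \pm\epsilon(\gamma)[\gamma\pi,\rho_{\sigma}]$. This is nonzero exactly for
$\gamma \in \{1,\sigma\}$, which proves c).

\medskip
\emph{Case 2: $\ell = \car(k)$.} Let $F \subset L$ be the fixed field of the kernel of $\g_k \to \Aut(H)$. Its
degree over $k$ divides $\ell-1$. Take $S$ so that $L/k$ is unramified outside $S$ and $\OO_{F,S}$ is a principal
ideal domain. Choose $U$-primes $\alpha_{\sigma}$ above distinct places of $k$, and let $R_0$ be the set of these
places. Then b) holds. Let $\pi$ be any $U$-prime outside $R_0$ and $\pp$ its place, and let $R$ consist of $R_0$
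and the place below $\pp$. The group $E = \OO_{L,S \cup R}^{\times}$ is the direct product of $\OO_{L,S}^{\times}$
and the free abelian group with basis the conjugates of $\pi$ and of the $\alpha_{\sigma}$.

For any place $w$ we have $L \cap L_w^{\ell} = L^{\ell}$. So the finite group $E/E^{\ell}$ injects into the infinite
profinite group $L_w^{\times}/L_w^{\times \ell}$. It follows that every homomorphism $E \to H$ has infinitely many
continuous extensions $L_w^{\times} \to H$, and in particular a ramified one.

Fix a nonzero $h \in H$. At each place $w = \alpha_{\sigma}$, choose a ramified character $\xi_w: L_w^{\times} \to H$
which vanishes on $E$. At $\pp$, choose a ramified character $\xi_{\pp}$ with
\[ \xi_{\pp}(\alpha_{\sigma}) = h, \qquad \xi_{\pp}(\sigma^{-1}\alpha_{\sigma}) = -\sigma^{-1}h
\qquad (\sigma \neq 1), \]
which vanishes on $\OO_{L,S}^{\times}$ and on the other basis elements. Since $\Gamma$ acts freely on the places of
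$L$ in $R$, the rule $\xi_{\gamma w}(\gamma x) = \gamma\xi_w(x)$ defines characters at all these places. Then
$\xi_w(\alpha_{\sigma})$ equals $h$ for $w = \pp$, equals $-h$ for $w = \sigma\pp$, and is zero otherwise. Thus
$\sum_{w \in R} \xi_w$ vanishes on each $\alpha_{\sigma}$, on its conjugates by equivariance, and so on all of $E$.

For a place $u$ of $F$ in $R$ and $w \mid u$ we have $F_u = L_w$, and $\xi_u := \xi_w$ does not depend on $w$. For
$x \in E$ we get $\sum_u \xi_u(N_{L/F}x) = \sum_w \xi_w(x) = 0$. These norms and the $S$-units generate
$\OO_{F,S \cup R}^{\times}$. So $\sum_u \xi_u$ is a character of
\[ \Big(\prod_{u \in R} F_u^{\times}\Big) \Big/ \OO_{F,S \cup R}^{\times}. \]
This group is the quotient of the id\`ele class group of $F$ by the image of
$\prod_{u \in S} F_u^{\times} \times \prod_{u \notin S \cup R} \OO_u^{\times}$. By class field theory there is a
unique class in $H^1(F,H)$ which is trivial at $S$, unramified outside $R$, and has components $\xi_u$ at $R$. By
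uniqueness it is invariant under $\Gal(F/k)$. As $[F:k]$ is prime to $\ell$, it comes from a class
$\xi \in H^1(k,H)$, which is again trivial at $S$ and ramified exactly at $R$. This class is admissible and
satisfies a) and c).
\end{proof}

\subsection{Proof of Theorem \ref{TAHP}}
Put $Y = C/H$. The quotient map identifies $W$, as a $\g_k$-set, with the branch locus $Z \subset Y(\ks)$. Since $Z$
is nonempty and has no $K$-rational point, $\#Z \geq 2$. Twisting by $H$ does not change the Galois action on $W$.
So a $K$-point of $C^{\xi}$ lies above a point $y \in (Y \setminus Z)(K)$. Let $\theta \in H^1(Y \setminus Z,H)$ be
the class of the torsor $C \setminus W$, with its sign chosen so that $\theta(y) = \xi$ in $H^1(K,H)$ for such $y$.

\smallskip
\emph{Step 1: an auxiliary covering.} Suppose that $\ell \neq \car(k)$ and $\#Z = 2$. Then $g(C) = \ell g(Y)$ by
Riemann-Hurwitz, so $g(Y) \geq 1$. Let $f: Y' \to Y$ be a geometrically connected cyclic \'etale covering of degree
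$\ell$, defined over a finite separable extension $K_1$ of $K$. Its fibers above $Y(K)$ are split by cyclic
extensions of $K_1$ of degree dividing $\ell$, unramified outside a fixed finite set (Chevalley-Weil). There are
finitely many of these. So all points of $Y(K)$ lift to $Y'$ over one finite separable extension.

In all other cases let $f: Y' \to Y$ be the identity. Put $Z' = f^{-1}(Z)$ and $\theta' = f^*\theta$. Now
$\#Z' \geq 3$ whenever $\ell \neq \car(k)$.

\smallskip
\emph{Step 2: separating the branch points.} We claim that for any two distinct points $z,z' \in Z'$ there are a class
$\psi \in H^1((Y' \setminus Z')_{/\ks},H)$ and a function $e: Z' \to \F_{\ell}$ such that $e(z) \neq e(z')$ and
\[ \psi_x := \psi - e(x)\theta' \ \text{ is unramified at } x, \text{ for each } x \in Z'. \]

Suppose that $\ell \neq \car(k)$, and identify $H$ with $\mu_{\ell}$ over $\ks$. A family of elements of $\F_{\ell}$
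indexed by $Z'$ is the family of residues of some class if and only if its sum is zero. The residues $n_x$ of
$\theta'$ are all nonzero. Put $e(z) = 1$ and $e(z') = 0$, and use a third point to arrange that
$\sum_x e(x)n_x = 0$. Take $\psi$ with residues $e(x)n_x$.

Suppose that $\ell = \car(k)$, and identify $H$ with $\F_{\ell}$ over $\ks$. Let $\mathcal{F} = \ks(Y')$ and
$\wp(t) = t^{\ell}-t$, and let $\theta'$ be the Artin-Schreier class of $a \in \mathcal{F}$. The map $\wp$ is
surjective on
\[ H^1(Y'_{/\ks},\OO) = \operatorname{coker}\Big(\mathcal{F} \to \bigoplus_x \mathcal{F}/\OO_x\Big), \]
being an \'etale endomorphism of a vector group over a separably closed field. Apply this to the element with
component $a$ at $z$ and $0$ at the other closed points $x$. We get $b \in \mathcal{F}$ with
$b-a \in \OO_z + \wp(\mathcal{F})$ and $b \in \OO_x + \wp(\mathcal{F})$ for $x \neq z$. Take for $\psi$ the class of
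$b$ and for $e$ the characteristic function of $z$. This proves the claim.

Fix one pair $(\psi,e)$ for each pair of distinct points of $Z'$.

\smallskip
\emph{Step 3: choice of $L$, $S$ and $U$.} Choose a finite Galois extension $L/k$ which contains $K$ and satisfies
the hypotheses of Proposition \ref{KEY}. Take it so large that $f$, the points of $Z'$ and the classes $\psi$ are
defined over $L$, and every point of $Y(K)$ lifts to $Y'(L)$. Enlarging $L$ once more, we may assume that the value
$\psi_x(x) \in H^1(L,H)$ is zero for all $\psi$ and all $x \in Z'$.

Take $S$ large enough for Lemma \ref{LOCAL} and Proposition \ref{KEY}, and so that the following hold.
\begin{itemize}
\item $Y$ and $Y'$ have smooth projective models $\mathcal{Y}$ over $\OO_{k,S}$ and $\mathcal{Y}'$ over $\OO_{L,S}$,
and $f$ extends to them.
\item Distinct points of $Z$, or of $Z'$, stay distinct modulo every prime of $\OO_{L,S}$.
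\item $\theta'$ extends to an $H$-torsor on the complement in $\mathcal{Y}'$ of the closure of $Z'$.
\item Each $\psi_x$ extends to an $H$-torsor on the complement $\mathcal{V}_x$ in $\mathcal{Y}'$ of the closure of
$Z' \setminus \{x\}$.
\end{itemize}
The open sets $\mathcal{V}_x$ cover $\mathcal{Y}'$.

For each place $w$ of $L$ in $S$ we need an open subgroup $U_w \supset L_w^{\times \ell}$ of finite index such that,
for all $\psi$,
\begin{equation}
\label{ATS}
y' \in (Y' \setminus Z')(L_w), \ \ \theta'(y') = 0 \quad \Longrightarrow \quad \psi(y') \text{ vanishes on } U_w.
\end{equation}
If $\ell \neq \car(k)$, take $U_w = L_w^{\times \ell}$. Let $\ell = \car(k)$. The generic fiber of $\mathcal{V}_x$ is
affine, so $\psi_x$ is the Artin-Schreier class of a function $b_x$ regular on it. The functions $b_x$ have no common
pole, so $\min_x |b_x|_w$ is bounded on the compact set $Y'(L_w)$. If $\theta'(y') = 0$, then
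$\psi(y') = \psi_x(y')$ for every $x$, so the conductor exponent of $\psi(y')$ is at most some integer $n \geq 1$
independent of $y'$ and $\psi$. Take $U_w = (1+\mathfrak{m}_w^n)L_w^{\times \ell}$.

Now let $\xi$, $\pp$ and the $\alpha_{\sigma}$ be given by Proposition \ref{KEY}. By Lemma \ref{LOCAL}, the curve
$C^{\xi}$ is locally soluble.

\smallskip
\emph{Step 4: there is no $K$-point.} Suppose that $y \in (Y \setminus Z)(K)$ satisfies $\theta(y) = \xi$. Lift it to
$y' \in Y'(L)$, so that $\theta'(y') = \xi$ over $L$. Let $w \notin S$ be a place of $L$. The reduction of $y'$ at $w$
lies in some $\mathcal{V}_x$, and then
\[ \psi_x(y') = \psi(y') - e(x)\xi \]
is unramified at $w$. In particular $\psi(y')$ is unramified at $w$ if $\xi$ is.

If $\xi$ is ramified at $w$, then $y'$ has the same reduction as a point of $Z'$. This point is unique; call it
$x(w)$. The class $\psi_{x(w)}(y')$ is unramified at $w$ and has the same reduction as $\psi_{x(w)}(x(w)) = 0$, so it
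is trivial at $w$. That is,
\[ \psi(y') = e(x(w))\,\xi \quad \text{in } H^1(L_w,H). \]

Apply \eqref{RECIP} to $\psi(y')$ and $\alpha_{\sigma}$. By b) and \eqref{ATS}, only the places where $\xi$ ramifies
contribute. By c), only $\pp$ and $\sigma\pp$ do. Also
$\langle \xi,\alpha_{\sigma} \rangle_{\sigma\pp} = -\langle \xi,\alpha_{\sigma} \rangle_{\pp} \neq 0$, by c) and
\eqref{RECIP}. We obtain
\[ \big(e(x(\pp)) - e(x(\sigma\pp))\big)\,\langle \xi,\alpha_{\sigma} \rangle_{\pp} = 0. \]
The functions $e$ separate the points of $Z'$, so $x(\sigma\pp) = x(\pp)$ for all $\sigma \in \Gamma$.

Put $z = f(x(\pp)) \in Z$. We have shown that $y \equiv z \pmod{\sigma\pp}$ for all $\sigma \in \Gamma$. If
$\sigma \in \Gal(L/K)$, then applying $\sigma$ to the congruence modulo $\pp$ also gives
$y \equiv \sigma z \pmod{\sigma\pp}$. Hence $\sigma z = z$. So $z$ is $K$-rational, contrary to hypothesis. Therefore
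$C^{\xi}(K) = \varnothing$.

\smallskip
\emph{Step 5: bad reduction.} Let $\mathcal{P}$ be the set of places $v$ below the primes $\pp$. The covering
$C \to Y$ is ramified and $g(C) \geq 1$, so $g(Y) < g(C)$. Hence $H$ acts nontrivially on the Jacobian of $C$, and so
on its Tate modules at primes other than the residue characteristic of $v$. Since $C$ has good reduction at $v$, the
inertia group at $v$ acts on the corresponding Tate modules for $C^{\xi}$ through $\xi$, hence nontrivially. So
$C^{\xi}$ has bad reduction at $v$.

\smallskip
\emph{Step 6: effectivity.} The covering $f$ and the classes $\psi$ are given by Kummer or Artin-Schreier equations.
Their ramification can be computed, so they can be found by search. The field in Step 1 is computed by Kummer theory
from $S$-units and class groups. This gives $L$, and $S$ is obtained by clearing denominators. The only remaining
constant is the bound for $\min_x |b_x|_w$. Embed $Y'$ in projective space and write the $b_x$ locally as quotients
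of forms, using finitely many denominators without a common zero on $Y'$. The Nullstellensatz then gives an explicit
bound. Once $L$, $S$ and $U$ are known, admissibility and conditions a)--c) can be tested for any given
$(R_0,\xi,\pp,(\alpha_{\sigma}))$ by computing finitely many local symbols. By Proposition \ref{KEY}, enumeration
yields solutions with infinitely many different $\pp$. \qed

\section{Twists by nilpotent groups}

\subsection{Removing rational special points}
Theorem \ref{TAHP} does not apply directly if each subgroup of prime order with a fixed point has a $K$-rational one.
We therefore make preliminary twists, which move the special points but keep the curve locally soluble. By a
\textbf{flag} on a $k$-group we mean a central series with $\g_k$-stable terms and quotients of prime order.

\begin{lemma}
\label{ONTO}
Let $M$ be a $k$-group of automorphisms of a curve which has a flag and fixes a geometric point. Let $L/k$ be a finite
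Galois extension such that $\g_L$ acts trivially on $M$. Then for every $S$ there is an $(L,S)$-admissible cocycle
$\xi: \g_k \to M$ with $\xi(\g_L) = M$.
\end{lemma}

\begin{proof}
We are free to enlarge $L$ and $S$, and we always take $L/k$ unramified outside $S$. The group $M$ is a nilpotent
inertia group. So it is the product of a cyclic group of order invertible in $k$ and, if $\car(k) = p > 0$, a
$p$-group. The factors are $\g_k$-stable and have coprime orders, so we may treat them separately.

\emph{Case 1: $M$ is cyclic of order $n$ invertible in $k$.} Assume that $\mu_n \subset L$ and that $n$ is an
$S$-unit, and identify $M$ with $\mu_n$ over $L$. Let $\pi$ be a $U$-prime for $U_w = L_w^{\times n}$, and let $\xi$
be the corestriction of its Kummer class. Then $\xi$ is trivial at $S$. Its restriction to $L$ is the Kummer class of
$\pi$ times a product of powers of the other conjugates of $\pi$. So $\xi$ is admissible, and the inertia group at
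$\pi$ maps onto $M$.

\emph{Case 2: $M$ is a $p$-group, $p = \car(k)$.} We use induction on $\#M$. Let $H$ be the term of order $p$ in the
flag. By Kummer theory for $\F_p^{\times} = \mu_{p-1}$, the $k$-group $H$ is the kernel of $\wp_c(t) = t^p-ct$ for some
$c \in k^{\times}$, which we may assume is an $S$-unit. Thus $H^1(k,H) = k/\wp_c(k)$, and likewise over each $k_v$,
where $\wp_c(k_v)$ is open.

Let $\bar{\xi}$ be a cocycle as in the statement for $M/H$. (The induction uses only the flag.) Since $H^2(k,H) = 0$,
it lifts to a cocycle $\xi_1$ with values in $M$. As $H$ is central, the fibers of $H^1(k_v,M) \to H^1(k_v,M/H)$ are
the orbits of $H^1(k_v,H)$ \cite[I.5.7]{Serre}. So for $v \in S$ we can choose $\eta_v \in H^1(k_v,H)$ such that
$\eta_v\xi_1$ is trivial. There are finitely many $v \notin S$ at which $\xi_1$ is ramified and $\bar{\xi}$ is not. At
each of them $\bar{\xi}$ has an unramified lift, because $\widehat{\Z}$ is free, so we can choose $\eta_v$ such that
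$\eta_v\xi_1$ is unramified. Finally, pick two places $v_1,v_2 \notin S$ which split completely in $L$ and at which
$\xi_1$ is unramified, and let $\eta_{v_1}$ be any ramified class.

Strong approximation away from $v_2$ gives $\eta \in H^1(k,H)$ with all these local components, unramified at every
other place except possibly $v_2$. Then $\xi = \eta\xi_1$ is admissible. The group $\xi(\g_L)$ maps onto $M/H$, and it
contains $H$, the image of inertia at $v_1$.
\end{proof}

\begin{prop}
\label{MOVE}
Let $C_{/k}$ be locally soluble, and let $G$ be a $k$-group of automorphisms of $C$ whose special points are defined
over $\ks$. Let $M \neq 1$ be a $\g_k$-stable subgroup of $G$ which has a flag and fixes a geometric point. Then there
is a cocycle $\xi: \g_k \to M$ such that $C^{\xi}$ is locally soluble, and every special point in $C^{\xi}(K)$ is fixed
by $M$ and lies in $C(K)$.
\end{prop}

\begin{proof}
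Let $L/k$ be a finite Galois extension containing $K$ over which the elements of $G$ and the finitely many special
points are defined. Take $S$ from Lemma \ref{LOCAL} and $\xi$ from Lemma \ref{ONTO}. Then $C^{\xi}$ is locally
soluble. A special point $P \in C^{\xi}(K)$ satisfies $\xi(s)(sP) = P$ for all $s \in \g_K$. Taking $s \in \g_L$ shows
that $M$ fixes $P$. It follows that $sP = \xi(s)^{-1}P = P$ for all $s \in \g_K$.
\end{proof}

\subsection{Proof of the Main Theorem}
\emph{Necessity.} Curves of genus zero satisfy HP, which gives (i). Any twist which is a $K/k$-violation gives (iii).
Suppose that $G_0 = 1$, so that $C \to C/G$ is a torsor under $G$. If $C^{\xi}$ is locally soluble, then at each place
$v$ the class $\xi$ is that of the fiber above a point of $(C/G)(k_v)$. Hence $\xi$ is unramified outside a fixed set
$S$. For $v \in S$ it lies in a fixed finite subset of $H^1(k_v,G)$, because the class of the fiber is locally constant
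on the compact set $(C/G)(k_v)$. So $\xi$ is split by a Galois extension of bounded degree and discriminant, and there
are finitely many such $\xi$. This gives (ii).

\smallskip
\emph{Sufficiency.} Assume (i)--(iii). We first find a subgroup $G' \subset G$, a normal subgroup $M \neq 1$ of $G'$
which fixes a geometric point, and a locally soluble twist $C'$ of $C$ by $G'$, such that $M$ fixes no point of $C'(K)$.

If $G_0$ fixes a geometric point, take $G' = G$ and $M = G_0$, and let $C'$ be given by (iii).

Otherwise let $M$ be a point stabilizer of largest order, so that $1 \neq M \neq G_0$. We claim that some point
stabilizer $M' \not\subset M$ normalizes $M$. If $M$ is normal in $G$, this holds because $M \neq G_0$. If not, its
normalizer $N$ is a proper subgroup of the nilpotent group $G$, so some $h \in G \setminus N$ normalizes $N$. Then
$M' = hMh^{-1}$ lies in $N$ and differs from $M$, which proves the claim. Put $G' = MM'$. By the choice of $M$, this
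group fixes no geometric point. The group $M'$ has a flag, since it is nilpotent and all its subgroups are
$\g_k$-stable. Let $C'$ be the twist given by Proposition \ref{MOVE} for $M'$. Every special point in $C'(K)$ is fixed
by $M'$, and therefore is not fixed by $M$.

In both cases, choose a chief series of $G'$ passing through $M$. Since $G'$ is nilpotent, the series is central with
quotients of prime order. Its terms are $\g_k$-stable and normal in $G'$, so they remain stable when the Galois action is
twisted by any cocycle with values in $G'$. In particular $M$ has a flag as a $k$-group of automorphisms of $C'$.
Proposition \ref{MOVE}, applied to $C'$ and $M$, gives a locally soluble twist $C''$ of $C$ by $G'$ with no special
$K$-point.

Let $H \subset M$ be the smallest nontrivial term of the series. It is a $k$-group of automorphisms of $C''$ of prime
order, and it fixes a geometric point. So Theorem \ref{TAHP} applies to $(C'',H)$. The resulting $K/k$-violations are
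twists of $C$ by $G$. Infinitely many places occur as places of bad reduction among them, so they fall into infinitely
many isomorphism classes.

\smallskip
\emph{Effectivity.} Local solubility of a curve is decidable, by the Weil bound and Hensel's Lemma. So we can enumerate
the twists $C''$ of $C$ by $G$ and the subgroups $H$ of $G$ until we meet a pair satisfying the hypotheses of Theorem
\ref{TAHP}. We have just shown that one exists. Then we run the algorithm of that theorem, each time taking for $v$ a
place where all the curves found earlier have good reduction. \qed

\medskip\noindent
Remark: If $G$ is commutative, twisting does not change its Galois action. We may then replace $C$ by the twist in (iii),
so the Main Theorem holds without assuming that $C$ itself is locally soluble.

\section{HP violations from modular curves}

\subsection{Quadratic Atkin-Lehner twists}
In this section $k = k_0$ and $d = [K:k_0]$. Let $N > 3$ be squarefree, and let $M$ be $1$ or an odd prime dividing
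$N+1$. Assume that $MN$ is invertible in $k_0$. The noncuspidal points of $X(N,M)$ classify triples $(E,A,P)$, where $E$
is an elliptic curve, $A$ a cyclic subgroup of order $N$ and $P$ a point of order $M$. Thus $X(N,1) = X_0(N)$. The
automorphism $w_N: (E,A,P) \mapsto (E/A,E[N]/A,P+A)$ is an involution because $N \equiv -1 \pmod M$.

\begin{thm}
\label{MODULAR}
Infinitely many quadratic twists of $X(N,M)$ by $w_N$ are $K/k_0$-violations if and only if $X(N,M)$ has positive genus
and $w_N$ has no $K$-rational fixed point. Infinitely many can then be effectively computed. The condition on fixed
points holds in each of the following cases:
\begin{enumerate}
\item[a)] $k_0 = \Q$ and the class number of $\Q(\sqrt{-N})$ does not divide $d$;
\item[b)] $k_0 = \Q$ and $M > 2d+1$;
\item[c)] $k_0 = \F_p(t)$, $p$ splits in $\Q(\sqrt{-N})$, and $N > 4p^d$;
\item[d)] $k_0 = \F_p(t)$ and $M > (p^{d/2}+1)^2$.
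\end{enumerate}
\end{thm}

\begin{proof}
The curve has a $k_0$-rational cusp, so it is locally soluble. As in \cite[\S 3.1]{Clark09}, a geometric fixed point is
obtained from a curve $E$ with complex multiplication by $\Z[\sqrt{-N}]$: take $A = \ker \sqrt{-N}$ and a point $P$ of
order $M$ fixed by $\sqrt{-N}$. Such a $P$ exists because $X^2+N \equiv (X-1)(X+1) \pmod M$. This fixed point
specializes to characteristic $p$. There all fixed points are algebraic over $\F_p$, hence separable. The first two
assertions now follow from the Main Theorem.

Since $N$ is squarefree, $w_N$ fixes no cusp. A fixed point $(E,A,P)$ gives an endomorphism $\phi$ of $E$ of degree $N$
with $\phi^2 = uN$ for some $u \in \Aut(E)$. The square of the trace of $\phi$ is $N(u+\bar{u}+2)$, which lies in
$\{0,N,2N,3N,4N\}$. As $N > 3$ is squarefree, the trace is zero and $\phi^2 = -N$. Suppose that the fixed point is
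$K$-rational.

Let $k_0 = \Q$. The class number of $\Q(\sqrt{-N})$ divides $[\Q(j(E)):\Q]$, which divides $d$. This excludes a). If
$M \geq 5$, then $(E,P)$ has a model over $K$. Silverberg's bound \cite{Silverberg} says that a point of order $M$ on a
CM elliptic curve over a number field of degree $d$ satisfies $\varphi(M) \leq d \cdot \#\Aut(E_{/\overline{\Q}})$. Here
it gives $M-1 \leq 2d$, which excludes b).

Let $k_0 = \F_p(t)$. The fixed point is rational over the constant field $\F_q$ of $K$, and $q \leq p^d$. If $p$ splits
in $\Q(\sqrt{-N})$, then $E$ is ordinary. The Frobenius of a model of $E$ over $\F_q$ then generates an order of
$\Q(\sqrt{-N})$ whose discriminant has absolute value at most $4q$. So $N \leq 4q$, which excludes c). If $M \geq 5$,
then $(E,P)$ has a model over $\F_q$, and the Hasse bound excludes d).
\end{proof}

\noindent
For squarefree $N$, the curve $X_0(N)$ has genus zero exactly when $N \in \{1,2,3,5,6,7,10,13\}$. So the Main Theorem of
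\cite{Clark09} holds with the constant $B = \max(13,2d+1)$ over number fields, and $B = \max(13,(p^{d/2}+1)^2)$ over
function fields. We can also complete the result of \cite{Clark08}, which gives violations over $\Q$ for squarefree
$N > 131$ other than $163$.

\begin{cor}
Let $N > 1$ be squarefree. Infinitely many quadratic twists of $X_0(N)$ by $w_N$ violate HP over $\Q$ if and only if
\[ N \notin \{2,3,5,6,7,10,11,13,19,43,67,163\}. \]
\end{cor}

\begin{proof}
The list consists of the levels of genus zero and those for which $\Q(\sqrt{-N})$ has class number one. In the latter
case the elliptic curve with complex multiplication by the maximal order gives a rational fixed point. For all other $N$,
case a) of Theorem \ref{MODULAR} applies.
\end{proof}

\subsection{HP violations in genus one}

\begin{thm}
\label{GENUSONE}
Let $N \in \{14,15\}$ be invertible in $k_0$. For every finite separable extension $K/k_0$, one can effectively compute
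infinitely many twists of the genus one curve $X_0(N)$ by its Atkin-Lehner group which are $K/k_0$-violations.
\end{thm}

\begin{proof}
The Atkin-Lehner group $G \cong (\Z/2\Z)^2$ is $k_0$-rational and permutes the four rational cusps simply transitively.
Put $m = 7$ if $N = 14$ and $m = 5$ if $N = 15$. In characteristic zero $w_N$ has a fixed point. So does $w_m$, because
the prime $N/m$ splits in $\Q(\sqrt{-m})$. Hence both act as $-1$ on the Jacobian, and this remains true after
reduction modulo any $p \nmid N$. Thus in all cases $w_N$ and $w_m$ have geometric fixed points, so $G_0 = G$. Their
product is a nontrivial translation, so $G$ fixes no point. The Main Theorem applies.
\end{proof}

\noindent
Remark: Conjecture 3 of \cite{Clark09} asks for a $K/k_0$-violation of genus one for every $K$. Over number fields,
genus one violations were constructed by Wu (see \cite{Wu} and the account in \cite{HL}). The existence of examples
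defined over $\Q$ also follows from Smith's work \cite{Smith}, which gives elements of arbitrarily large $2$-power order
in Shafarevich-Tate groups. For these groups over function fields see \cite{ShaFF}. Theorem \ref{GENUSONE} gives one
effective construction for all global fields, inside two families of twisted modular curves.

\section{HP violations from abelian covers of the line}

\begin{cor}
\label{ABELIAN}
Let $G$ be a commutative $k$-group of automorphisms of a curve $C_{/k}$, of order invertible in $k$, all of whose
subgroups are $\g_k$-stable. Suppose that $C/G \cong \PP^1_{/k}$. Then infinitely many twists of $C$ by $G$ are
$K/k$-violations if and only if $C$ has positive genus and $C \to \PP^1$ is not totally ramified at any point of $C(K)$.
Infinitely many can then be effectively computed.
\end{cor}

\begin{proof}
The covering $C/G_0 \to \PP^1$ is \'etale, so $G_0 = G$. The twist of $C$ by the class of an unramified rational fiber
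has a rational point. Apply the Main Theorem to this twist.
\end{proof}

\begin{cor}
Let $n \geq 2$ be invertible in $k$.
\begin{enumerate}
\item[a)] Let $f \in k[x]$ be separable, of degree at least $3$ and divisible by $n$. The curve $cy^n = f(x)$ is a
$K/k$-violation for infinitely many $c \in k^{\times}/k^{\times n}$ if and only if $f$ has no root in $K$.
\item[b)] If $n \geq 3$, then infinitely many nonisomorphic curves $ax^n + by^n = z^n$, with $a,b \in k^{\times}$, are
$K/k$-violations.
\end{enumerate}
\end{cor}

\begin{proof}
In a) take $G = \mu_n$, acting on $y^n = f(x)$. Its fixed points correspond to the roots of $f$. In b) take
$G = \mu_n \times \mu_n$, acting on $x^n+y^n = z^n$. It fixes no point.
\end{proof}

\noindent
Remark: For $K = k = \Q$ and prime $n$, part b) is the subject of work of Kraus \cite{Kraus1}, \cite{Kraus2}.

\section{A question on arbitrary groups}
\noindent
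A curve with a large automorphism group can often be handled through a nilpotent subgroup. For example, on the Klein
quartic $x^3y+y^3z+z^3x = 0$ the cyclic permutation of the coordinates has two fixed points, conjugate over
$\Q(\sqrt{-3})$. By Theorem \ref{TAHP}, infinitely many twists of this curve violate HP over $\Q$; a conjecturally
infinite family was given in \cite{LV}. Still, we have not answered the following.

\begin{ques}
\label{QUES}
Do conditions (i)--(iii) of the Main Theorem suffice for every $k$-group $G$ of automorphisms of a locally soluble curve?
\end{ques}

\noindent
Our proof of their necessity works in this generality. Our proof of their sufficiency does not cover inseparable special
points, nor subgroups which are moved by $\g_k$, nor groups which are not nilpotent. The general case appears to be deep.

\begin{prop}
Suppose that Question \ref{QUES} has a positive answer for $K = k = \Q$. Then for every odd prime $q$, every elliptic
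curve $E_{/\Q}$ has a quadratic twist whose Shafarevich-Tate group contains an element of order $q$.
\end{prop}

\begin{proof}
Let $G = E[q] \rtimes \{\pm 1\}$ act on $E$. It is generated by the involutions $P \mapsto T-P$ for $T \in E[q]$, which
have fixed points. It fixes no point, since it contains nontrivial translations. So (i)--(iii) hold. A twist of $E$ by
$G$ is a twist of some quadratic twist $E'$ of $E$ by translations in $E'[q]$. It is therefore a torsor under $E'$ whose
class is killed by $q$. If it violates HP, its class is locally trivial and has order $q$.
\end{proof}

\noindent
To our knowledge it is open, for large $q$, whether even one elliptic curve over $\Q$ has such an element
(cf.~\cite[Conj.~2]{Clark09}).

\end{document}
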